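\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{introthm}{Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Kodaira dimension of Kuga varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sect:intro}

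The $n$-fold Kuga variety $X_g^n$ over an algebraically closed field $k$ is the coarse moduli space of principally polarised abelian $g$-folds $A$ with $n$ marked points. It is fibred over $\cA_g=X_g^0$, with general fibre $A^n/\pm1$. For $k=\CC$, Ma~\cite{ma} related its pluricanonical forms to Siegel modular forms, and Poon, Salvati Manni and Sankaran~\cite[Theorem~1]{pss} found its Kodaira dimension for all $g\ge2$ and $n\ge1$.

We show that their answer holds in every characteristic other than $2$ and $3$. Resolution of singularities is not assumed: the Kodaira dimension is that of the function field (Definition~\ref{def:kappa}).

\begin{introthm}\label{thm:main}
Let $k$ have characteristic $p\ge5$, and let $g\ge2$ and $n\ge1$. Then
\begin{itemize}
\item $\kappa(X_g^n)=-\infty$ if $g+n\le6$ or $(g,n)=(2,5)$, $(2,6)$ or $(3,4)$;
\item $\kappa(X_g^n)=0$ if $(g,n)=(2,7)$, $(3,5)$ or $(4,3)$;
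\item $\kappa(X_g^n)=\frac12g(g+1)$ in all other cases.
\end{itemize}
\end{introthm}

In the two remaining characteristics we use a different method. Let $s_{\min}(g)$ be the infimum of the slopes (weight divided by vanishing order) of \emph{complex} Siegel cusp forms of genus $g$.

\begin{introthm}\label{thm:small}
Let $k$ have characteristic $p=2$ or $3$, and let $g\ge2$ and $n\ge1$. If $n>s_{\min}(g)+2$ then $\kappa(X_g^n)=\frac12g(g+1)$. The first case of Theorem~\ref{thm:main} also holds, except possibly for $(g,n,p)=(5,1,2)$.
\end{introthm}

The inequality holds for $n\ge13$, $12$, $11$ and $10$ when $g=2$, $g=3$, $g=4$ and $g\ge5$ respectively. By work of Tai, $s_{\min}(g)\to0$ as $g\to\infty$: see \cite[Theorem~5.19]{gr}. So for $n\ge3$ only finitely many triples $(g,n,p)$ are left undecided. We do not know whether all of Theorem~\ref{thm:main} is true for $p=2$ and $p=3$.

The main step towards Theorem~\ref{thm:main} is an extension theorem. It takes the place of the compactification with canonical singularities used in~\cite{pss}.

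\begin{introthm}\label{thm:extend}
Let $p\ge5$, $g\ge2$, $n\ge1$ and $g+n\ge7$. Then the regular $m$-canonical forms on $X_g^n$ are exactly those given by Siegel modular forms over $k$ of weight $m(g+n+1)$ and vanishing order at least $m$.
\end{introthm}

The difficulty is that for $p\le2g+1$ abelian varieties have automorphisms of order $p$. The resulting quotient singularities cannot in general be linearised, and the Reid--Shepherd-Barron--Tai criterion does not apply. Yasuda~\cite{yas} gave a criterion in terms of Jordan blocks for linear actions of $\ZZ/p$, but Yamamoto~\cite{yam} showed that it is not enough to test cyclic subgroups. We also count Jordan blocks. To deal with the whole group, we bound the different of a field extension in terms of matrix coefficients, and use commutators to reduce to central elements.

We also need lower bounds for slopes in characteristic $p$. Over $\CC$ the sharp bounds for $g=4$ and $g=5$ are in \cite{sm} and \cite{fgsv}. We use the familiar pencils of curves of low genus, and for $g=5$ we adapt the use of the Prym map by Grushevsky and Salvati Manni~\cite{gsm}.

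\section{Toroidal compactifications}\label{sect:toroidal}

From now on $k$ has characteristic $p>0$, and $g\ge2$, $n\ge1$ and $h=g+n$.

\begin{definition}\label{def:kappa}
Let $K$ be the function field of a variety $X$. A \emph{prime divisor} of $K$ is the local ring $R$ of a prime divisor on some normal variety with function field $K$. A rational $m$-canonical form is \emph{regular} if it has no pole at any prime divisor of $K$. If there is no nonzero regular form with $m>0$ then $\kappa(X)=-\infty$. Otherwise $\kappa(X)$ is the transcendence degree of the field generated by ratios of regular forms with the same $m$.
\end{definition}

This is the usual Kodaira dimension if $X$ has a smooth proper model: cf.~\cite{luo}. A prime divisor restricts on any subfield containing $k$ to a prime divisor or to the trivial valuation. We write $\Omega_R^{\log}\subset\Omega_{K/k}$ for the free $R$-module generated by all $dx/x$. The \emph{logarithmic order} of an $m$-canonical form is its order relative to $(\det\Omega_R^{\log})^m$. The form has no pole at $R$ if and only if its logarithmic order is at least $m$.

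We use the following results of Faltings and Chai \cite[IV.5.7, V.1, V.2, VI.1.1]{fc}. The moduli stack of principally polarised abelian varieties has a smooth proper compactification $\overline\cA_g$ over $\ZZ$, with normal crossing boundary $\Delta$. It contains Mumford's partial compactification $\cA_g'$, where the toric rank is at most $1$. A semistable principally polarised abelian variety over a discrete valuation ring defines a morphism to $\overline\cA_g$. The $n$-th power of the universal family has a smooth compactification $\overline X$, proper and representable over $\overline\cA_g$, with an exact sequence
\begin{equation}\label{eq:fc}
0\to\Sym^2\omega\to\Omega^1_{\overline X}(\log)\to\omega^{\oplus n}\to0,
\end{equation}
where $\omega$ is the Hodge bundle. The line bundle $\lambda=\det\omega$ is big in every characteristic, and sections of $\lambda^w$ on the interior extend over $\Delta$. These sections are the modular forms of weight $w$.

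Let $\cF(w,m)$ be the space of modular forms over $k$ of weight $w$ that vanish to order at least $m$ on the boundary of $\cA_g'$. By \eqref{eq:fc}, a modular form $F$ of weight $m(h+1)$ defines a rational $m$-canonical form $\eta_F$ on $X_g^n$. Since $n\ge1$ the generic stabiliser of $\overline X$ is trivial, so there is a universal abelian variety $A$ over $K=k(X_g^n)$.

\begin{lemma}\label{lem:semistable}
Let $m\ge1$.
\begin{enumerate}[(i)]
\item Every regular $m$-canonical form on $X_g^n$ is $\eta_F$ for some $F\in\cF(m(h+1),m)$.
\item Every $F\in\cF(w,m)$ vanishes to order at least $m$ on each component of $\Delta$.
\item If $F\in\cF(m(h+1),m)$ then $\eta_F$ has no pole at any prime divisor where $A$ is semistable.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular form has no pole on any smooth variety generically \'etale over $X_g^n$. Apply this to \'etale charts of the $n$-th power of the semi-abelian scheme over $\cA_g'$. Its canonical bundle is $\lambda^{h+1}(-\Delta)$, and (i) follows.

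For (ii) we argue as in \cite{tai,sb}. Write $F=\sum a(T)q^T$, with $T$ half-integral. A component of $\Delta$ corresponds to a nonzero integral positive semidefinite matrix $B$, and the order of $F$ along it is $\min\{\tr(TB)\mid a(T)\ne0\}$. This is at least $m$ when $B$ has rank one. By the theorem of Barnes and Cohn~\cite{bc}, for positive definite $T$ the minimum of $\tr(TB)$ over all $B$ is attained in rank one.

For (iii), if the reduction at $R$ is good then $\operatorname{Spec}R$ maps to the interior of $\overline X$, where $\eta_F$ has no pole. Otherwise it maps to $\overline X$ with its closed point over $\Delta$, and the logarithmic order is at least $m$ by (ii).
\end{proof}

\section{Wild quotient singularities}\label{sect:wild}

In this section $p\ge5$ and $h\ge7$, and we prove Theorem~\ref{thm:extend}. By Lemma~\ref{lem:semistable} it remains to consider a prime divisor $R$ where $A$ is not semistable.

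The variety $A$ is semistable over $K(A[3])$. Fix a prime divisor of this field above $R$ and replace $K$ by the inertia field, which does not change the order of any form. The inertia group acts on the semi-abelian special fibre $A_s$. By Grothendieck's criterion \cite[Exp.~IX]{sga}, $A$ is already semistable over the fixed field $L$ of the kernel of this action. Let $S\subset L$ be the valuation ring and $k'$ its residue field. Then $G=\operatorname{Gal}(L/K)\ne1$ acts trivially on $k'$ and faithfully on $A_s$.

We have $G=P\rtimes C$, where $|P|=p^\ell$ and $C=\langle c\rangle$ has order prime to $p$. Choose a uniformiser $\pi$ of $S$ with $c\pi=\zeta\pi$, where $\zeta$ has order $|C|$. Normalise the valuation by $v(\pi)=1/|C|$, and for $x\in\frac1{|C|}\ZZ$ write $\varpi^x=\pi^{x|C|}$. Lengths are normalised so that $S/\varpi^x$ has length $x$. If $t$ is a uniformiser of $R$ then $e=v(t)$ is a power of $p$.

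Let $M$ be the pull-back of $\Omega^1_{\overline X}(\log)$ to $S$. We have three $G$-stable lattices in $\Omega_{L/k}$:
\[
N_0=\Omega_R^{\log}\otimes S\ \subset\ N=\Omega_S^{\log}\ \supset\ M.
\]
Choose a basis $\epsilon_i$ of $N_0$ such that the $\varpi^{\mu_i}\epsilon_i$ form a basis of $M$. We call the $\mu_i$ the \emph{exponents}. Since $\eta_F\in(\det M)^m$, it is enough to prove that
\begin{equation}\label{eq:goal}
\sum\mu_i\ge e.
\end{equation}
Put
\[
\delta=\operatorname{length}(N/N_0),\qquad d=\delta+e-1,\qquad \Sigma=\sum\max(\mu_i,0).
\]
The group $G$ acts linearly on $\overline M=M/\pi M$. If the eigenvalues of $c$ are $\zeta^{b_i}$ with $0\le b_i<|C|$, its Reid--Tai sum is $\RT(c)=\sum b_i/|C|$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item $N/N_0$ is a direct sum of $\nu\le\ell$ cyclic modules of positive integer length.
\item At most $\nu$ exponents are negative, and $\sum\mu_i\ge\Sigma-\delta$.
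\item $\sum\mu_i\ge\RT(c)-\delta$.
\item $v(\Tr_{L/K}y)\ge v(y)+\delta$ for all $y\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Logarithmic differentials commute with the tame extensions $L^P/K$ and $L/L^C$. Thus $N/N_0$ is defined over $L^C$, whose value group is $\ZZ$. The extension $L/L^P$ is a tower of $\ell$ extensions of degree $p$. At each step the valuation ring is generated by a uniformiser or by a unit, so one new generator of $\Omega^{\log}$ suffices. This gives (i).

Part (ii) follows from $(M+N_0)/N_0\subset N/N_0$. The lattice $N$ has a $C$-invariant basis, so an eigenvector with eigenvalue $\zeta^{b_i}$ lies in $\pi^{b_i}N$. Hence $\operatorname{length}(N/M)\ge\RT(c)$, which is (iii). Finally the different of $L/K$ has valuation $\delta+e-v(\pi)$, so $\Tr y\in tR$ whenever $v(y)>-\delta$. Multiplying by powers of $t$ gives (iv).
\end{proof}

In particular \eqref{eq:goal} holds if $\Sigma\ge d+1$.

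Let $T$ and $B$ be the toric and abelian parts of $A_s$. Let $\chi$ be the character of $G$ on $(X^*(T)\otimes\QQ_3)^{\oplus2}\oplus H^1(B_{\overline{k'}},\QQ_3)$. It is faithful, integer-valued and of degree $2g$. Write $\overline\omega$ for the cotangent space of $A_s$.

\begin{lemma}\label{lem:age}
Put $\tau=n+\frac12\chi(c)$. Then $\RT(c)\ge(h^2-\tau^2)/10$. If $c\ne1$ then $\RT(c)\ge1$.
\end{lemma}

\begin{proof}
Lift the eigenvalues of $c$ on $\overline\omega\oplus k'^n$ to $\alpha_1,\dots,\alpha_h\in\CC$ by $\zeta\mapsto\exp(2\pi i/|C|)$. The variety $B$ has an invariant principal polarisation, so $H^1_{\rm dR}(B)$ is an extension of $\omega_B^\vee$ by $\omega_B$. Therefore $\alpha_1,\dots,\alpha_g$ and their conjugates are the eigenvalues of $c$ in $\chi$, and $\operatorname{Re}\sum\alpha_i=\tau$. By \eqref{eq:fc}, the eigenvalues on $\overline M$ lift to the $\alpha_i\alpha_j$ with $i\le j$, apart from some that equal $1$. Since $1-\cos2\pi x\le5x$ for $x\ge0$,
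\[
10\RT(c)\ge\sum_{i,j}(1-\operatorname{Re}\alpha_i\alpha_j)\ge h^2-\tau^2.
\]
If $\chi(c)\le2g-2$ then $|\tau|\le h-1$ and so $\RT(c)>1$. If $\chi(c)=2g-1$ then exactly one $\alpha_i$ differs from $1$, and it is a primitive sixth root of unity. Then $\RT(c)\ge(h-1)/6\ge1$.
\end{proof}

If $P=1$ then $\delta=0$ and $e=1$, and \eqref{eq:goal} follows. So we assume that $P\ne1$.

Let $\overline M^x$ be the image in $\overline M$ of $M\cap\varpi^xN_0$. This is a decreasing $G$-stable filtration whose jumps are the exponents. On the graded piece of index $x$, the group $P$ acts trivially and $c$ acts by $\zeta^{x|C|}$. Write the action of $P$ in an adapted basis as $\sigma\xi_j=\sum_im_{ij}(\sigma)\xi_i$, so that $m_{ij}=0$ unless $\mu_i\ge\mu_j$.

\begin{definition}
A function $P\to k'$ has \emph{degree} at most $W$ if it is a linear combination of products $m_{i_1j_1}\cdots m_{i_aj_a}$ with $\sum_b(\mu_{i_b}-\mu_{j_b})\le W$. We let $E$ be the least degree of a function $f$ with $\sum_{\sigma\in P}f(\sigma)\ne0$.
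\end{definition}

The degree does not depend on the adapted basis. Any subquotient $V$ of the $P$-module $\overline M$ inherits a filtration $V^x$ and exponents. Two filtrations of a vector space always have a common adapted basis. Hence the matrix entries of $V$ obey the same degree bounds, and a filtration of $\overline M$ by submodules partitions the exponents among its quotients.

\begin{lemma}\label{lem:different}
We have $E\ge d$. If a nontrivial element of $P$ commutes with $c$, then also $E\ge p-1$.
\end{lemma}

\begin{proof}
Let $\cB$ be the ring of functions $G\to S$ of the form $\sigma\mapsto\sum a_i\sigma(b_i)$ with $a_i,b_i\in S$. As $N_0$ has an invariant basis, the entries of the matrix of $\sigma$ in the basis $\epsilon_i$ belong to $\cB$. Now change to the basis $\varpi^{\mu_i}\epsilon_i$ and use $\sigma\pi/\pi\equiv1$ for $\sigma\in P$. We see that any $f$ of degree $W$ is the reduction, on $P$, of an $S$-valued function $\Psi\in\varpi^{-W}\cB$.

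For each of the $|C|$ values of $x$ with $-\delta<x\le1-\delta$ we have
\[
\sum_{\sigma\in G}\Psi(\sigma)\frac{\sigma(\varpi^x)}{\varpi^x}=\varpi^{-W-x}\sum a_i\Tr(b_i\varpi^x).
\]
The traces lie in $tR$, so the valuation is at least $e-W-x\ge d-W$. The sum of the left-hand sides over these $x$ reduces to $|C|\sum_Pf$. Thus $\sum_Pf=0$ if $W<d$.

Suppose that $\sigma$ has order $p$ and commutes with $c$. In an adapted basis of eigenvectors of $c$ we have $m_{ij}(\sigma)=0$ unless $\mu_i-\mu_j\in\ZZ$. So the operator $f\mapsto f(\sigma\,\cdot)-f$ lowers degrees by at least $1$. Its $(p-1)$-th power is $f\mapsto\sum_if(\sigma^i\,\cdot)$, and therefore $\sum_Pf=0$ if $f$ has degree less than $p-1$.
\end{proof}

Next we bound $E$ from above. The simple factors of $\QQ[P]$ give a filtration of $A_s$ by $P$-stable semi-abelian subvarieties, such that $\QQ[P]$ acts on each quotient through a different simple factor. Let $A_1,A_2,\dots$ be the quotients on which $P$ acts nontrivially. Let $W_j$ be the cotangent space of $A_j$, of dimension $g_j$, and put $g'=\sum g_j$. Then $\overline\omega$ is filtered by the $W_j$ and trivial modules, and the trivial character occurs $2(g-g')$ times in $\chi|_P$.

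Let $P_j$, of order $p^{\ell_j}$, be the image of $P$ in $\operatorname{Aut}A_j$. Then $P$ embeds in $\prod P_j$. The centre of $P_j$ lies in a field, so it is cyclic. Fix a central element $z_j$ of order $p$: it generates a copy of $\ZZ[\zeta_p]$ in $\operatorname{End}A_j$. Putting $q=(p-1)/2$, we therefore have $g_j=qs_j$ with $s_j\in\ZZ$. Write $s=\sum s_j$.

\begin{lemma}\label{lem:blocks}
The element $z_j$ has at most $s_j$ Jordan blocks on $W_j$. Moreover
\[
\ell_j\le\frac{ps_j-1}{p-1},\qquad \ell\le\frac{ps-1}{p-1},
\]
and $\ell_j=1$ if $s_j<p$.
\end{lemma}

\begin{proof}
Up to a unit, $(z_j-1)^{p-1}$ is multiplication by $p$, which has degree at most $p^{2g_j}$. So the kernel of $z_j-1$ has order at most $p^{s_j}$, and its Lie algebra has dimension at most $s_j$. This is the first statement.

By Schur's theorem \cite[Theorem~2]{serre}, a group of order $p^\ell$ with a faithful rational-valued character of degree $(p-1)s$ has $\ell\le\sum_{i\ge0}\lfloor s/p^i\rfloor$. This gives both inequalities. Finally, the sum of the Galois conjugates of a faithful irreducible character of $P_j$ has degree $(p-1)p^a$, and $a=0$ only if $|P_j|=p$.
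\end{proof}

Since $q\ge2$, the element $z_j$ acts nontrivially on $W_j$. Let $\beta_j$ be the largest number such that $(z_j-1)V^x\subset V^{x+\beta_j}$ for all $x$ and all subquotients $V$ of $\overline M$ on which $P$ acts through $P_j$. It is finite, because $W_j$ is such a subquotient.

\begin{lemma}\label{lem:words}
We have $E\le(p-1)\sum\ell_j\beta_j$.
\end{lemma}

\begin{proof}
It is enough to show that the indicator function of the identity of $P_j$ has degree at most $(p-1)\ell_j\beta_j$, and then multiply over $j$. Write $z=z_j$. There are a subquotient $V$ as above, a vector $\xi\in V^x$ and a linear form $\varphi$ vanishing on $V^y$ for $y>x+\beta_j$, with $\varphi((z-1)\xi)\ne0$. After applying a power of $z-1$ to $\xi$ and rescaling, the function $f(\sigma)=\varphi(\sigma\xi-\xi)$ satisfies $f(z^i)=i$.

Let $w(\sigma)$ be a product of powers of $\sigma$ and fixed elements of $P_j$. Then $f\circ w$ has degree at most $\beta_j$. Indeed, we may take the powers to be positive, and when the matrices are multiplied out the differences of exponents telescope.

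For any nontrivial subgroup $Q\subset P_j$, some such $w$ restricts to a surjective homomorphism $Q\to\langle z\rangle$. To see this, let $Z_i$ be the first term of the upper central series of $P_j$ that contains $Q$. Taking commutators with $i-1$ suitable fixed elements gives a nontrivial homomorphism $Q\to Z_1$. As $Z_1$ is cyclic, a power of it has image $\langle z\rangle$.

Now $1-(f\circ w)^{p-1}$ restricts on $Q$ to the indicator function of a subgroup of index $p$. Start with $Q=P_j$, repeat $\ell_j$ times, and multiply the resulting functions.
\end{proof}

\begin{proposition}\label{prop:general}
If $p\ge7$ then $\Sigma\ge\frac43E$. If $p=5$ and $P$ is not elementary abelian then $\Sigma\ge\frac54E$.
\end{proposition}

\begin{proof}
Number the $A_j$ so that $\beta_1\ge\beta_2\ge\dots$. For $j<j'$, filter $W_j\otimes W_{j'}$ by $g_{j'}$ copies of $W_j$. By \eqref{eq:fc} we obtain a filtration of $\overline M$ whose quotients include, for each $j$, one copy of $\Sym^2W_j$ and $h-g_1-\dots-g_j$ copies of $W_j$. Call these the pieces of type $j$.

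If a piece $V$ of type $j$ has $b$ negative exponents, then $V^{i\beta_j}\supset(z_j-1)^iV^0$ has dimension at least $\rank(z_j-1)^i-b$. So $V$ contributes at least
\[
\beta_j\sum_{i=1,2}\max\bigl(\rank(z_j-1)^i-b,\,0\bigr)
\]
to $\Sigma$. Let $\rho_i(J)$ be the sum of the ranks of $(z_j-1)^i$ over all pieces of type $j\le J$, and put
\[
\Theta(J)=\sum_{i=1,2}\max(\rho_i(J)-\nu,0),\qquad\Lambda(J)=\ell_1+\dots+\ell_J.
\]
By Lemma~\ref{lem:basic}(ii), summation by parts and Lemma~\ref{lem:words}, we have $\Sigma\ge\theta E$ provided that $\Theta(J)\ge\theta(p-1)\Lambda(J)$ for all $J$.

By Lemma~\ref{lem:blocks}, the Jordan type of $z_j$ on $W_j$ dominates $(q,\dots,q)$. By semicontinuity, we may use this type to bound the ranks from below. Since $2q-1<p$, tensor products of its blocks decompose as in characteristic zero. In particular the invariants of $z_j$ in $\Sym^2W_j$ have dimension at most $s_j\lceil q/2\rceil+q\binom{s_j}2\le\frac1q\dim\Sym^2W_j$.

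Suppose that $p\ge7$. On every piece the kernel of $z_j-1$ has at most a third of the dimension, so the two ranks add up to at least the dimension. Put $\gamma=g_1+\dots+g_J$, so that $3\le\gamma\le h$. Lemma~\ref{lem:blocks} gives $\nu\le\frac7{18}h$ and $(p-1)\Lambda(J)\le\frac73\gamma$. Hence
\[
\Theta(J)-\tfrac43(p-1)\Lambda(J)\ge\gamma\bigl(h-\tfrac{\gamma-1}2\bigr)-\tfrac79h-\tfrac{28}9\gamma.
\]
The right-hand side is concave in $\gamma$, and positive at $\gamma=3$ and $\gamma=h$.

Suppose that $p=5$ and $P$ is not elementary abelian. Then some $s_j\ge5$. We have $h\ge2s$ and $\nu\le\lfloor(5s-1)/4\rfloor$. With $u=s_1+\dots+s_J$,
\[
\rho_1(J)\ge u(h+1-u),\qquad\rho_2(J)\ge\sum_{j\le J}\tfrac12s_j(s_j+1).
\]
If $s_j\le4$ for all $j\le J$, then $\Lambda(J)\le u\le s-5$. So $s\ge6$ and
\[
\Theta(J)-5\Lambda(J)\ge u(h-4-u)-\nu\ge2s-5-\lfloor(5s-1)/4\rfloor\ge0.
\]
Otherwise $5\le u\le s$. Each of the numbers $\frac12s_j(s_j+1)-5(\ell_j-s_j)$ is positive, and it is at least $10$ if $s_j\ge5$. Therefore
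\[
\Theta(J)-5\Lambda(J)\ge u(h-4-u)+10-2\nu\ge5(s-4)+10-\tfrac12(5s-1)>0.\qedhere
\]
\end{proof}

The remaining groups need a finer count.

\begin{proposition}\label{prop:elementary}
Suppose that $P=(\ZZ/5)^\ell$. If $\ell=1$ then $\Sigma\ge\frac32E$. If $\ell\ge2$ then $\Sigma\ge\frac54E$ or $\Sigma\ge E+1$.
\end{proposition}

\begin{proof}
Among the maps $P\to P_j\cong\mathbb F_5$ choose a basis $\psi_1,\dots,\psi_\ell$ of $\Hom(P,k')$. The corresponding $W_j$ have nontrivial $2$-dimensional subquotients $U_1,\dots,U_\ell$, with off-diagonal entries $\psi_i$. Thus $2\ell\le g'\le h-1$. There is a filtration of $\overline M$ whose quotients include $h-2\ell$ copies of each $U_i$, each $\Sym^2U_i$, and each $U_i\otimes U_j$ with $i<j$.

Choose a basis $\phi_i$ of $\Hom(P,k')$ adapted to the filtration by degree, and let $a_i$ be the degree of $\phi_i$. By elimination we may assume that $\phi_i$ has leading term $\psi_i$, for a fixed ordering of the $\psi_i$. Renumber both bases so that $a_1\ge\dots\ge a_\ell$. Then $\psi_i$ has degree at least $a_i$, and for $i<j$ every nonzero combination of $\psi_i$ and $\psi_j$ has degree at least $a_j$.

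Put $a=\sum a_i$. Up to sign, $\sum_P\prod\phi_i^4$ is the coefficient of $\prod\psi_i^4$ in $\prod\phi_i^4$. This is the leading coefficient, so it is nonzero. Hence $E\le4a$.

Consecutive exponents of $U_i$ or $\Sym^2U_i$ differ by at least $a_i$. Let $x_0\le\dots\le x_3$ be the exponents of $U_i\otimes U_j$. This module has simple head and socle. So in an adapted basis each of the pairs $m_{10},m_{20}$ and $m_{31},m_{32}$ is a basis of the span of $\psi_i$ and $\psi_j$. It follows that
\[
x_1-x_0,\ x_3-x_2\ge a_j,\qquad x_2-x_0,\ x_3-x_1\ge a_i.
\]
We obtain the following lower bounds for the contributions to $\Sigma$.
\[
\begin{array}{c|cccc}
\text{number of negative exponents}&0&1&2&\ge3\\ \hline
U_i&a_i&0&0&\\
\Sym^2U_i&3a_i&a_i&0&0\\
U_i\otimes U_j&2a_i+2a_j&a_i&a_j&0
\end{array}
\]
Adding up gives $\Sigma\ge(h+1)a-D$, where $D$ is the linear form in the $a_i$ that records the loss from negative exponents. Evaluate $D$ at $(1,\dots,1,0,\dots,0)$, with $J$ ones. By the table, the value is at most $\nu+1$ for $J=1$, at most $2\nu+1$ for $J=2$, and at most $3\nu$ for $J\ge3$. So $D\le(\nu+1)a$, and $\Sigma\ge(h-\nu)a$. As $\nu\le\ell\le(h-1)/2$, this proves the proposition unless $h=7$ and $\nu=\ell=3$.

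In that case, if each of the three modules $U_i\otimes U_j$ has a negative exponent, then $D=2a_1+3a_2+4a_3\le3a$ and $\Sigma\ge5a$. Otherwise the three values of $D$ are at most $4$, $7$ and $8$. Then $D\le4a_1+4a_2$ and $\Sigma\ge E+4a_3$. It remains to show that $4a_3\ge1$.

Choose $\sigma\in P$ with $\phi_3(\sigma)\ne0$, and let $N'\subset N$ be generated by the logarithmic differentials of $L^\sigma$. As in Lemma~\ref{lem:basic}(i), $N'/N_0$ is generated by two elements, whereas $N/N_0$ maps onto $(S/\varpi)^3$. So $N/N'$ has length at least $1$. By Lemma~\ref{lem:basic}(iv) for $L/L^\sigma$, traces of elements of $S$ to $L^\sigma$ have valuation at least $1$. But $\phi_3^4$ is the reduction of a function in $\varpi^{-4a_3}\cB$, and its sum over $\langle\sigma\rangle$ is nonzero. Hence $4a_3\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
If $\Sigma\ge E+1$ then \eqref{eq:goal} follows from Lemmas~\ref{lem:basic}(ii) and~\ref{lem:different}. Suppose that $\Sigma<E+1$. Put $r=3$ if $p\ge7$, put $r=2$ if $|P|=5$, and put $r=4$ otherwise. Then $r\le g'$, and Propositions~\ref{prop:general} and~\ref{prop:elementary} give $\Sigma\ge(1+1/r)E$. Hence $d\le E<r\le4$. Since $d$ is an integer and $e$ is a power of $p$, this forces $e=1$ and $\delta\le r-1$.

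Also $E<p-1$, so no nontrivial element of $P$ commutes with $c$. All elements of $cP$ are therefore conjugate to $c$. Averaging over $cP$ shows that $\chi(c)$ is the trace of $c$ on the $P$-invariants, so $|\chi(c)|\le2(g-g')$ and $|\tau|\le h-r$. By Lemma~\ref{lem:age},
\[
\RT(c)\ge r(2h-r)/10\ge r\ge\delta+1.
\]
Now \eqref{eq:goal} follows from Lemma~\ref{lem:basic}(iii).
\end{proof}

\section{Characteristics 2 and 3}\label{sect:small}

In this section $p=2$ or $3$. An automorphism of order $p$ may now act trivially on $\overline\omega$, so the previous argument fails. We use instead the Hasse invariant $H$, a modular form of weight $p-1$.

Put $n_0=3-p$ and $h_0=g+n_0$. Let $K_0\subset K$ be the function field of $X_g^{n_0}$, and let $\eta_0$ be the rational $(p-1)$-canonical form on $X_g^{n_0}$ given by $H^{h_0+1}$.

\begin{lemma}\label{lem:hasse}
The form $\eta_0$ has nonnegative logarithmic order at every prime divisor of $K_0$.
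\end{lemma}

\begin{proof}
At an ordinary point take Serre--Tate coordinates $q_{ij}$, and coordinates $u_i$ on the formal group $\widehat{\mathbb G}_m^g$. The forms $\omega_i=du_i/u_i$ satisfy $H=(\bigwedge\omega_i)^{p-1}$, and the Kodaira--Spencer map sends $\omega_i\omega_j$ to $dq_{ij}/q_{ij}$: see~\cite{katz}. So a $(p-1)$-th root of $\eta_0$ is formally a wedge of logarithmic differentials, and is therefore fixed by the Cartier operator. This root is defined over a tame extension of $K_0$, which preserves the sign of logarithmic orders. The Cartier operator takes a form of logarithmic order $j$ to one of logarithmic order at least $j/p$. Hence a fixed form has $j\ge0$.
\end{proof}

Put $\cO=k[[t]]$. By a \emph{model} we mean a smooth integral affine $\cO$-scheme with nonempty irreducible special fibre. Differentials are relative to $\cO$, and orders are taken along the special fibre. The next lemma is a variant of N\'eron's smoothening process~\cite[Chapter~3]{blr}.

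\begin{lemma}\label{lem:smoothen}
Let $Z$ be a model, $\alpha$ a generator of its canonical bundle, and $U$ a nonempty open subset of the variety $Z(\cO/t^2)$. Let $f_1,\dots,f_r$ be functions on $Z$ whose differentials are independent everywhere on the generic fibre. Then there is a model $Z'\to Z$ such that
\begin{enumerate}[(i)]
\item the generic fibre of $Z'$ is open in a fibre of $(f_1,\dots,f_r)$ over a $k((t))$-point;
\item the image of $Z'(\cO/t^2)$ meets $U$;
\item $\alpha/(df_1\wedge\dots\wedge df_r)$ has order at most $0$ on $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction it is enough to treat one function $f$. Shrinking $Z$, write $df=t^j\xi$ with $\xi$ nowhere zero. If the reduction $\bar f$ is not constant, we may also assume that $\bar f=\bar u^{p^b}$ with $d\bar u$ nowhere zero. Choose $\gamma\in Z(\cO)$ lifting a point of $U$, and subtract a constant so that $f(\gamma)=0$.

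If $j=0$, take for $Z'$ a neighbourhood of $\gamma$ in $\{f=0\}$. If $\bar f=0$, it is enough to treat $f/t$, for which $j$ is smaller. Otherwise $f=u^{p^b}+tf^*$ with $b\ge1$. We then adjoin $u'=u/t$ and shrink around $\gamma$. On this new model $\alpha/t$ is a generator and $f/t$ is regular. We replace $(\alpha,f)$ by $(\alpha/t,f/t)$, which leaves $\alpha/df$ unchanged, and we replace $U$ by its nonempty preimage.

This step lowers $j$ unless $\xi$ restricts to zero on $\{\bar u=0\}$. In that case $j$ is unchanged and the coefficient of $du'$ in the new $\xi$ is a unit. The new $\bar f$ is independent of $u'$, so the following step does lower $j$. The process therefore stops.
\end{proof}

\begin{proposition}\label{prop:small}
Let $m$ be a positive multiple of $p-1$ and let $F\in\cF(m(n-2),m)$. Then $\Phi=F\,H^m\,H^{m(h_0+1)/(p-1)}$ has weight $m(h+1)$, and $\eta_\Phi$ is regular.
\end{proposition}

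\begin{proof}
We may assume that $F\ne0$. We have $\eta_\Phi=\eta_0^{m/(p-1)}\otimes\rho$, where $\rho$ is the relative $m$-canonical form of $X_g^n\to X_g^{n_0}$ given by $FH^m$, of weight $m(n-n_0)$. Let $R$ be a prime divisor of $K$, and let $o$ be the logarithmic order of $\eta_\Phi$ at $R$. We must show that $o\ge m$. By Lemma~\ref{lem:semistable} we may assume that $A$ has bad reduction at $R$.

By Lemma~\ref{lem:hasse} there are $y_1,\dots,y_r\in K_0^*$ and $b\in R$ with $\eta_0=b(\bigwedge dy_i/y_i)^{p-1}$. (If $K_0\subset R$, any separating transcendence basis will do.) Realise $R$ by a smooth divisor $D=\{y=0\}$ on a smooth affine variety $Y$, with a generator $\alpha$ of $K_Y+D$. Shrink $Y$ so that $b$, the $y_i$ and $\eta_\Phi/\alpha^m$ are units times powers of $y$. We may also assume that $Y\smallsetminus D$ is open in $X_g^n$, that the $dy_i$ are independent on it, and that it and its image in $X_g^{n_0}$ have only the generic stabilisers.

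By the N\'eron--Ogg--Shafarevich criterion, some field of prime-to-$p$ torsion points of $A$ is ramified at $R$. Shrinking again, the normalisation $Y'$ of $Y$ in this field is smooth, and the differential of $Y'\to Y$ is nowhere surjective above $D$. So an arc $\operatorname{Spec}\cO\to Y$ through $D$ with general tangent vector does not lift to $Y'$. The abelian variety over $k((t))$ given by such an arc has bad reduction.

Let $Z\subset Y_\cO\times\mathbb G_m$ be the model defined by $y=tu$. Its $\cO$-points are the arcs transversal to $D$. Apply Lemma~\ref{lem:smoothen}, with $U$ the condition of having a general tangent vector and $f_i$ the units obtained by dividing the $y_i$ by powers of $t$. We obtain a model $Z'$ on which $\rho$ has order at most $o$.

Choose $\gamma\in Z'(\cO)$ lying over $U$, and let $A'$ be the corresponding abelian variety over $k((t))$. The generic fibre of $Z'$ maps to a single point of $X_g^{n_0}$. If $p=2$ this point has no automorphisms, so the family of abelian varieties on that fibre is constant. If $p=3$ the family is a quadratic twist of $A'$. The twist is tame and is trivial at $\gamma$, so it becomes trivial on an \'etale neighbourhood of $\gamma$ in $Z'$. In both cases the marked points give a map to $A'^{\,n-n_0}$, which extends to the N\'eron model. Therefore $o$ is at least the valuation of $FH^m$ at $A'$, computed in a basis of N\'eron differentials.

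If $A'$ is semistable then this valuation is at least $m$, by Lemma~\ref{lem:semistable}(ii). Otherwise pass to a finite extension where it is semistable. The map from the base change of the old N\'eron model to the new one is not \'etale, so its determinant has positive valuation. Modular forms are integral on the semistable model. Hence $F$ and $H$ have positive valuation in the old N\'eron basis. These valuations are integers, so again $o\ge m$.
\end{proof}

\section{Slope of $\cA_g$}\label{sect:slope}

Here $p$ is arbitrary. Over $\CC$ there are cusp forms with weight and vanishing order $(10,1)$ for $g=2$, $(18,2)$ for $g=3$ and $(8,1)$ for $g=4$. For $g\ge5$ the Andreotti--Mayer divisor $N_0'$ gives $s_{\min}(g)<8$: see~\cite{mum}. Modular forms and their Fourier expansions are defined over $\ZZ$. Reducing a primitive integral form modulo $p$ shows that $\cF(w,m)\ne0$ whenever the corresponding complex space is nonzero. In the other direction we have the following bounds.

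\begin{proposition}\label{prop:slope}
Suppose that $m\ge1$ and $\cF(w,m)\ne0$.
\begin{enumerate}[(i)]
\item For $g=2$, $3$ and $4$ we have $w/m\ge10$, $9$ and $8$ respectively. If equality holds then $\dim\cF(w,m)=1$.
\item If $g=5$ and $p\ne2$ then $w/m>7$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following linear systems, where $V$ is the quintic del Pezzo surface.
\[
\begin{array}{c|cccc}
\text{genus}&2&3&4&6\\ \hline
\text{surface}&\PP^1\times\PP^1&\PP^2&\PP^1\times\PP^1&V\\
\text{system}&\cO(2,3)&\cO(4)&\cO(3,3)&-2K_V\\
\text{singular curves in a pencil}&20&27&34&47
\end{array}
\]
They are very ample and separate $2$-jets, so a general pencil is a Lefschetz pencil \cite[Exp.~XVII]{sga}. Its members are irreducible, since the two parts of a reducible member would have intersection number at least $2$. The degree of $\lambda$ on the pencil equals the genus, and the last row follows from Noether's formula. Each system dominates the moduli space of curves. In genus at most $4$ this is classical. In genus $6$ we have $H^1(T_V)=0$ and $H^2(T_V(2K_V))=H^0(T_V)^\vee=0$, so the Kodaira--Spencer map is surjective.

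For $g=2$ and $g=3$, counting zeros on a general pencil gives $2w\ge20m$ and $3w\ge27m$. If equality holds then the ratio of two forms is constant on a general pencil, and hence constant.

Let $g=4$, and let $\cJ$ be the closure of the Jacobian locus in $\cA_4'$ over $k$. The pencil shows that a form not vanishing on $\cJ$ has $4w\ge34m$. Let $J$ be the Schottky form, scaled to be integral and primitive. Over $\CC$ its divisor, as a section of $\lambda^8(-\Delta)$ on $\cA_4'$, is the closure of the Jacobian locus~\cite{igusa,mum}. Over $\ZZ$ this divisor has no vertical component. So it lies in the image of the Torelli map from stable curves of toric rank at most $1$, which is proper over $\cA_4'$. Over $k$ the divisor is therefore $a\cJ$ for some $a\ge1$.

Now let $0\ne F\in\cF(w,m)$ with $w\le8m$, and let $j$ be its order along $\cJ$. Then $F^a/J^j$ is a modular form that does not vanish on $\cJ$. It has weight $w'=aw-8j$ and vanishing order at least $m'=am-j$. We have $0\le w'\le8m'$ and $4w'\ge34m'$, so $w'=m'=0$. Thus $w=8m$ and $F$ is a constant multiple of $J^m$.

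Let $g=5$ and $p\ne2$. The space of connected \'etale double covers of curves of genus $6$ is irreducible~\cite{dm}, and it dominates $\cA_5$ by the Prym map \cite[Section~6]{beau}. So a given nonzero form $F$ vanishes at no Prym variety of a general curve. Take a general pencil on $V$, and let $B\to\PP^1$ be the smooth cover of degree $4095$ that parametrises nonzero $2$-torsion points of the Jacobians. Requiring the double covers to split over a base point of the pencil gives a family of double covers over $B$.

The monodromy at each of the $47$ nodal curves is a transvection. So above each of them $B$ has $2047$ unramified points and $1024$ simple ramification points. At the unramified points the double cover remains \'etale. At $2046$ of them, namely all but the vanishing cycle, it is irreducible with two nodes, and the Prym variety degenerates. At a ramification point the family of curves has local equation $xy=s^2$, and its double cover has local equation $x'y'=s$.

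Apply Mumford's formula $12\lambda=\kappa_1+\delta$ to both families of stable curves. Passing to the double cover doubles $\kappa_1$. It also doubles $\delta$, except that each ramification point contributes $1$ instead of $4$. The Hodge bundle of the Prym varieties therefore has degree
\[
6\cdot4095-\tfrac3{12}\cdot1024\cdot47=12538.
\]
Counting zeros of $F$ gives $12538w\ge47\cdot2046\,m=96162m$, and so $w>7m$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}]
By Lemma~\ref{lem:semistable}(i), ratios of regular forms are functions on $\cA_g$, so $\kappa(X_g^n)\le\frac12g(g+1)$. The same lemma and Proposition~\ref{prop:slope} give all the asserted cases of $\kappa=-\infty$.

Let $p\ge5$. In the other cases $h\ge7$, so Theorem~\ref{thm:extend} applies. For $(g,n)=(2,7)$, $(3,5)$ and $(4,3)$ the space $\cF(m(h+1),m)$ has dimension at most $1$, and it is nonzero for even $m$. Hence $\kappa=0$.

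For every remaining pair, reduction modulo $p$ gives a nonzero $F_0\in\cF(w,m)$ with $w<m(h+1)$. Then $F_0^jF'$ defines a regular $jm$-canonical form for every modular form $F'$ of weight $j(m(h+1)-w)$. Since $\lambda$ is big, $\kappa(X_g^n)=\frac12g(g+1)$.

Finally, let $p\le3$ and $n>s_{\min}(g)+2$. There is a nonzero $F_0\in\cF(w,m)$ with $w<m(n-2)$. Apply Proposition~\ref{prop:small} to $F_0^jF'$, with $j$ even and $F'$ of weight $j(m(n-2)-w)$. Again $\kappa(X_g^n)=\frac12g(g+1)$, because $\lambda$ is big.
\end{proof}

\end{document}
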